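\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\Fix}{{\rm Fix}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{4mm}}

\begin{document}

\title{Fragmentary asymptotic stability of\\ simple heteroclinic cycles beyond type Z}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heteroclinic cycle is {\it fragmentarily asymptotically stable} if each of its
neighbourhoods contains a positive measure set of points that stay there and
converge to the cycle. For cycles of type Z, whose isotypic components normal to
the connections are one-dimensional, this property is studied by means of
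transition matrices. We drop the restriction on the isotypic components. With
any simple robust cycle in $\R^n$ that has real transverse eigenvalues, of either
sign, we associate a piecewise linear transition map. Generically, a positive
measure set of trajectories approaches the cycle in a self-similar way if and
only if this map has an attracting ray. When the isotropy subgroups reverse the
isotypic components independently, whatever their dimensions, almost every
attracted trajectory is self-similar. This yields necessary and sufficient
conditions for fragmentary asymptotic stability in terms of explicit matrices.
The proofs concern the flow itself, not a truncated return map. Finally, we show
that independence cannot be omitted even for type Z: a cycle in $\R^5$ that is
completely unstable according to its transition matrix is stabilised by
nonlinear terms of the global map.
\end{abstract}

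\section{Introduction}

Let
\begin{equation}\label{ode}
\dot{\bf q}=f({\bf q}),\quad f:\R^n\to\R^n,
\end{equation}
be a $C^\infty$ system commuting with a finite group $\Gamma\subset{\bf O}(n)$.
The symmetry creates invariant subspaces. Saddle-sink connections inside them can
close up into a heteroclinic cycle that survives symmetric perturbations. Such a
cycle may have a positive transverse eigenvalue and still attract a set of
positive measure from every neighbourhood \cite{bra94,km95b,mel91}. Podvigina
\cite{op12} named this property fragmentary asymptotic stability.

Conditions for asymptotic stability were found by Krupa and Melbourne for cycles
of type A \cite{km95a} and for simple cycles in $\R^4$ \cite{km04}. Weaker
attraction properties of simple cycles in $\R^4$ are described in \cite{pa11}.
Our starting point is \cite{op12}, which gives a criterion for fragmentary
asymptotic stability of type Z cycles in $\R^n$ and raises the question of simple
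cycles of other kinds. Homoclinic cycles in $\R^5$ were then treated in
\cite{op13}, where cycles with a single isotypic component (type A$'$) are also
introduced. The method of \cite{op12} was carried over to quasi-simple cycles in
\cite{gc19}, on the assumption that the global maps are rescaled permutations of
the axes. Cycles with invariant subspaces of unequal dimensions are examined in
\cite{cr24}.

For a general simple cycle, a coordinate produced by a global map is a sum of
several monomials, not all of them linear. Keeping only the largest one gives a
map that is piecewise linear in logarithmic coordinates. However, monomials can
cancel, and cancellations can keep an unstable transverse coordinate small for
ever. To obtain necessary conditions one has to show that trajectories which rely
on them are negligible. This is the main technical step of the paper
(lemma \ref{null}).

We prove two theorems, both for real transverse eigenvalues and generic systems.
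Theorem \ref{th1} applies to all simple cycles. It decides, by finitely many
eigenvalue problems, whether a positive measure set of trajectories approaches
the cycle self-similarly. Theorem \ref{th2} is a complete criterion for
fragmentary asymptotic stability of a class that we call {\it split cycles}. The
class admits any number of isotypic components of any dimensions. It contains the
type A$'$ cycles and the type Z cycles for which the conclusion of
\cite[lemma 1]{op12} holds. For the remaining type Z cycles the criterion of
\cite{op12} can fail, as we show in section \ref{homo}. We do not obtain a
complete criterion for cycles that are not split.

Several tools are borrowed. Transition matrices go back to Field and Swift
\cite{fs91}. Dominant monomials and non-degenerate truncated systems are standard
in the theory of logarithmic limit sets and Newton polyhedra \cite{be71,kh77}.
Piecewise linear return maps were used for flows on polytopes in \cite{adp20},
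where the pieces correspond to different itineraries and not to competing terms.

\section{Definitions}

\subsection{Stability}

Let $\Phi_t$ be the flow of (\ref{ode}) and $X$ a compact invariant set. The basin
$\cB(X)$ consists of the points with $d(\Phi_t({\bf q}),X)\to0$ as $t\to\infty$.
The local basin $\cB_\delta(X)$ consists of the points of $\cB(X)$ with
$d(\Phi_t({\bf q}),X)<\delta$ for all $t\ge0$. Sets of Lebesgue measure zero are
called null.

\begin{definition}\cite{op12}
The set $X$ is \underline{fragmentarily asymptotically stable} if $\cB_\delta(X)$
has positive measure for every $\delta>0$. Otherwise it is
\underline{completely unstable}.
\end{definition}

\subsection{Simple cycles and split cycles}

Let $\xi_j$, $j\in\Z$, be hyperbolic equilibria and $\kappa_j$ a trajectory from
$\xi_j$ to $\xi_{j+1}$. Suppose that $\xi_{j+m}=\gamma\xi_j$ and
$\kappa_{j+m}=\gamma\kappa_j$ for some $\gamma\in\Gamma$, and that
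$\xi_1,\ldots,\xi_m$ lie on different group orbits. The {\it cycle} $X$ is the
group orbit of the union of all $\xi_j$ and $\kappa_j$. It is {\it homoclinic} if
$m=1$. Let $\Sigma_j$ be the isotropy subgroup of the points of $\kappa_j$, and put
$P_j=\Fix(\Sigma_j)$, $L_j=P_{j-1}\cap P_j$. We assume that the cycle is
{\it robust}, that is, $\xi_{j+1}$ is a sink in $P_j$.

\begin{definition}\cite{op12}
The cycle is \underline{simple} if, for each $j$, the eigenvalues of $df(\xi_j)$
are distinct and $\dim(P_{j-1}\ominus L_j)=1$.
\end{definition}

For a simple cycle $\dim(P_j\ominus L_j)=1$ as well \cite[lemma 1]{op13}, so
$N=n-\dim P_j$ does not depend on $j$. The spectrum of $df(\xi_j)$ comprises the
radial eigenvalues in $L_j$, the contracting one $-c_j<0$ in $P_{j-1}\ominus L_j$,
the expanding one $e_j>0$ in $P_j\ominus L_j$, and the transverse ones $t_{j,l}$,
$2\le l\le N$. Throughout the paper $X$ is simple and we assume:
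\begin{itemize}
\item[(H1)] the transverse eigenvalues are real;
\item[(H2)] no eigenvalue of $df(\xi_j)$ is a sum of two or more of its
eigenvalues, repetitions being allowed.
\end{itemize}
Condition (H1) always holds for type Z, and (H2) holds for almost all eigenvalues.

A symmetry fixing $\xi_j$ commutes with $df(\xi_j)$, so it acts as $\pm1$ on each
non-radial eigenline. Hence every isotypic component of $P_j^\perp$ is labelled by
a non-trivial character $\Sigma_j\to\{\pm1\}$. The cycle is of type Z if all
components are one-dimensional.

\begin{definition}
A simple cycle is \underline{split} if, for each $j$, no product of pairwise
different characters of $\Sigma_j$ occurring in $P_j^\perp$ is trivial.
\end{definition}

Equivalently, each component is reversed by an element of $\Sigma_j$ that fixes
all the others. A cycle with at most two components at each connection is split.
For $N\le3$, and in particular in $\R^5\setminus\{0\}$, the only way not to be
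split is to have three characters with trivial product.

\subsection{Local and global maps}

By (H2) and Sternberg's theorem \cite{st58}, the flow near $\xi_j$ is $C^\infty$
conjugate to its linearisation. Averaging over the isotropy group of $\xi_j$ makes
the conjugacy equivariant. In the resulting coordinates
$$\dot u=R_ju,\quad\dot v=-c_jv,\quad\dot w=e_jw,\quad\dot z_l=t_{j,l}z_l,$$
where $R_j$ is a stable matrix. Coordinates near $\xi_{j+m}$ are obtained by
applying $\gamma$.

The connection $\kappa_{j-1}$ does not lie in $L_j$, since otherwise
$\Sigma_j\subset\Sigma_{j-1}$ and $P_{j-1}\subset P_j$. After rescaling we can
therefore take small cross-sections $H_j^{(in)}\subset\{v=1\}$ through
$\kappa_{j-1}$ and $H_j^{(out)}\subset\{w=1\}$ through $\kappa_j$. Their
coordinates are $(u,x)$ and $(\tilde u,y)$, respectively, where
$$x=(w,z_2,\ldots,z_N),\qquad y=(v,z_2,\ldots,z_N).$$
A trajectory entering with $w<0$ is replaced by its image under a fixed element of
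$\Sigma_{j-1}$ that reverses $w$. This does not alter its distance from $X$.

Put $\eta_l=-\ln|x_l|$ and $\theta_l=-\ln|y_l|$. The passage from $H_j^{(in)}$ to
$H_j^{(out)}$ takes the time $\tau=\eta_1/e_j$. We have
$\tilde u=\exp(R_j\tau)u$, the signs of $x$ determine those of $y$, and
\begin{equation}\label{loc}
\theta=B_j\eta:=(b_{j,1}\eta_1,\ \eta_2+b_{j,2}\eta_1,\ \ldots,\
\eta_N+b_{j,N}\eta_1),\qquad
b_{j,1}={c_j\over e_j},\quad b_{j,l}=-{t_{j,l}\over e_j}.
\end{equation}
A statement holds for {\it generic} $b=(b_{j,l})\in\R^{Nm}$ if it holds outside
finitely many algebraic hypersurfaces that depend only on the group action.
Recall that a semialgebraic null set lies in an algebraic hypersurface.

The global map $\psi_j:(\tilde u,y)\mapsto(u',x')$ from $H_j^{(out)}$ to
$H_{j+1}^{(in)}$ is a smooth $\Sigma_j$-equivariant local diffeomorphism, and
$\kappa_j$ corresponds to $(\tilde u,y)=(0,0)$. Among the multi-indices $\alpha$
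for which $y^\alpha$ has the same character as $x_i'$, let $E_{j,i}$ be the set of
componentwise minimal ones. Then
\begin{equation}\label{glob}
x_i'=\sum_{\alpha\in E_{j,i}}g_{i\alpha}(\tilde u,y)\,y^\alpha,\qquad1\le i\le N,
\end{equation}
with smooth $g_{i\alpha}$ depending on $j$. Indeed, decompose $x_i'$ according to
its parity in each $y_l$. The part that is odd exactly in the variables $y_l$,
$l\in I$, is a smooth multiple of $\prod_{l\in I}y_l$, and it vanishes unless this
product has the right character. We write $g^0_{i\alpha}=g_{i\alpha}(0,0)$.

A trajectory in $\cB(X)$ either converges to an equilibrium or, up to symmetry,
eventually crosses the sections in cyclic order. We discard the trajectories of
the first kind and those for which a coordinate of $x$ vanishes at some crossing.
They fill a null set, because the maps between sections are local diffeomorphisms.
The rest are called {\it attracted}. We number their passages by $k\ge1$ so that
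the $k$-th one is near $\xi_k$, and write $x_k,y_k,u_k,\eta_k,\theta_k,\tau_k$.
From now on $\eta_k$ is a vector and $\eta_{k,l}$ are its components, unless a
single vector $\eta$ is under discussion. Along an attracted trajectory
$x_k,y_k\to0$ and $\tau_k\to\infty$.

\subsection{Balances}

The {\it terms} of the $i$-th equation (\ref{glob}) are the monomials $x_i'$ and
$y^\alpha$, $\alpha\in E_{j,i}$. Their {\it weights} at a point
$\omega=(\theta,\eta')\in\R^{2N}$ are $\eta_i'$ and $\alpha\cdot\theta$. The
absolute value of a term is thus ${\rm e}^{-\rm weight}$.

\begin{definition}
A \underline{balance} for $\psi_j$ is a list $S=(S_1,\ldots,S_N)$, where $S_i$ is
a non-empty set of terms of the $i$-th equation. It is \underline{plain} if each
$S_i$ consists of $x_i'$ and one monomial in $y$. An attracted trajectory
\underline{obeys} the balances $S^1,\ldots,S^m$ if, as $k\to\infty$ with
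$k\equiv j\pmod m$, the ratios of the terms within each $S_i^j$ remain bounded and
the other terms of the $i$-th equation are negligible compared with them.
\end{definition}

The {\it truncated system} of $S$ is obtained from the equations
$x_i'-\sum g^0_{i\alpha}y^\alpha=0$ by retaining only the terms in $S_i$. Our last
standing assumption is:
\begin{itemize}
\item[(H3)] all $g^0_{i\alpha}$ are non-zero, and the Jacobian matrix of every
truncated system has rank $N$ at each real solution $(y,x')$ without zero
coordinates.
\end{itemize}

\begin{lemma}\label{sard}
Condition (H3) holds for all coefficients $g^0_{i\alpha}$ outside an algebraic
hypersurface. It can be achieved by an arbitrarily small equivariant perturbation
of $f$ that leaves the eigenvalues unchanged.
\end{lemma}

\proof
If some $S_i=\{x_i'\}$, there are no solutions to consider. Otherwise choose
$y^{\alpha_i}\in S_i$ and divide the $i$-th equation by it. The solutions now form
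the level set, at the level $(g^0_{i\alpha_i})_i$, of a map that does not involve
these $N$ coefficients. By the theorems of Sard and Fubini the exceptional
coefficients form a null set, and this set is semialgebraic.

Adding a small multiple of $y^\alpha$ to $x_i'$ is a $\Sigma_j$-equivariant change
of $\psi_j$. It is produced by modifying $f$ in a flow box around a piece of
$\kappa_j$, and in the $\Gamma$-images of this box.
\qed

Let $V(S)\subset\R^{2N}$ be the subspace on which the terms within each $S_i$ have
equal weights, and let $\Pi$ be the orthogonal projection onto $V(S)^\perp$. Once
the signs $s$ of $(y,x')$ are fixed, the ratios of terms within the sets $S_i$ are
functions of $\Pi\omega$. They are all bounded if and only if $\Pi\omega$ is
bounded. Dividing the $i$-th equation (\ref{glob}) by a fixed term of $S_i$, we
bring (\ref{glob}) to the form
\begin{equation}\label{bal}
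h_s(\Pi\omega)={\cal R}.
\end{equation}
Here $h_s:V(S)^\perp\to\R^N$ comes from the truncated system, so by (H3) its
differential has rank $N$ at its zeros. The remainder ${\cal R}$ is a sum of
expressions of two kinds: a ratio of retained terms multiplied by
$g_{i\alpha}-g^0_{i\alpha}$, and a ratio of a discarded term to a retained one
multiplied by a smooth function of $(\tilde u,y)$.

\subsection{Transition map and regular trajectories}

The {\it transition map} of the cycle is the collection $F_1,\ldots,F_m$, where
$$F_j(\eta)_i=\min_{\alpha\in E_{j,i}}\alpha\cdot B_j\eta .$$
It depends only on $b$ and on the group action. A vector is called positive if
all its components are positive.

\begin{definition}\label{ray}
Vectors $\zeta_1,\ldots,\zeta_{m+1}$ and a number $\lambda>1$ form an
\underline{attracting ray} if
\begin{itemize}
\item[(i)] $\zeta_j$ and $B_j\zeta_j$ are positive, $\zeta_{j+1}=F_j(\zeta_j)$ and
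$\zeta_{m+1}=\lambda\zeta_1$;
\item[(ii)] each minimum in $F_j(\zeta_j)$ is attained at a single $\alpha$, so
that near $\zeta_j$ the map $F_j$ is a matrix $M_j$;
\item[(iii)] $\lambda$ is a simple eigenvalue of $M=M_m\ldots M_1$ and exceeds the
absolute values of the others.
\end{itemize}
Replacing $m$ by $\ell m$, we obtain attracting rays \underline{of period $\ell$}.
\end{definition}

There are finitely many candidates for $M$, one for each list of plain balances.
The next definition makes precise what we mean by a self-similar approach.

\begin{definition}\label{reg}
An attracted trajectory is \underline{regular} if there are numbers
$s_k\to\infty$ such that $s_{k+1}/s_k$ has a finite limit $\lambda$ and
$\eta_{km+j}/s_k\to\zeta_j$ for $1\le j\le m$, where $\zeta_j$ and $B_j\zeta_j$ are
positive.
\end{definition}

For a regular trajectory $\lambda\ge1$ and $\tau_{k+m}/\tau_k\to\lambda$. We put
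$\zeta_{m+1}=\lambda\zeta_1$.

\section{Trajectories obeying given balances}

In this section $m$ may be replaced by any of its multiples. Fix balances
$S^1,\ldots,S^m$ with $\dim V(S^j)=N$, and let $\Pi_j$ be their projections. Put
$\omega_k=(B_k\eta_k,\eta_{k+1})$ and collect one turn around the cycle into a
vector of $\R^{Nm}$:
$$Y_k=(\eta_{(k-1)m+2},\ldots,\eta_{km+1})\quad(k\ge1),\qquad
Y_0=(0,\ldots,0,\eta_1).$$
Then
\begin{equation}\label{pen}
d_k:=\bigl(\Pi_j\,\omega_{(k-1)m+j}\bigr)_{1\le j\le m}=\sA Y_k-\sB Y_{k-1}
\end{equation}
for certain square matrices $\sA$ and $\sB$. The vector $\sB Y$ depends only on the
last block of $Y$. The matrix $\sA$ is block triangular, with diagonal blocks
$\eta'\mapsto\Pi_j(0,\eta')$. We call the list of balances {\it determinate} if
$\det(z\sA-\sB)\not\equiv0$.

For plain balances the equations $\Pi_j\omega_j=0$ read $\eta_{j+1}=M_j\eta_j$.
Such a list is determinate, and the non-zero roots of the determinant are the
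non-zero eigenvalues of $M=M_m\ldots M_1$.

\begin{lemma}\label{null}
Let $Z$ be the set of points whose trajectories obey a determinate list of
balances.
\begin{itemize}
\item[(a)] If some balance in the list is not plain, then $Z$ is null.
\item[(b)] If all of them are plain and $M$ has spectral radius $r>1$, then
$\limsup_k|\eta_{km+1}|^{1/k}=r$ at almost every point of $Z$.
\end{itemize}
\end{lemma}

\proof
We may suppose that $Z\ne\emptyset$. Then every $S_i^j$ has at least two terms. If
$S^j$ is not plain, some $S_i^j$ contains two monomials in $y$, so the projection
$(\theta,\eta')\mapsto\theta$ does not map $V(S^j)$ onto $\R^N$. This space then
contains a non-zero vector $(0,\eta')$. Thus in case (a) the matrix $\sA$ is
singular.

\medskip\noindent
{\it Step 1: symbols.} The maps between sections are local diffeomorphisms. Hence
we may divide $Z$ into countably many parts, drop finitely many turns in each
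part, and measure the resulting Borel sets in $H_1^{(in)}$.

First we arrange that $|\Pi_k\omega_k|\le C_0$ for all $k$. The zeros of the
functions $h_s$ are non-degenerate. Only finitely many lie in the closed ball of
radius $C_0$, and $h_s$ is bi-Lipschitz near each of them.

Next, given a small $\epsilon>0$, we drop so many turns that $|y_k|$,
$\|\exp(R_k\tau_k)\|$ and all ratios of discarded to retained terms are less than
$\epsilon$ at every passage. By (\ref{bal}), $\Pi_k\omega_k$ is then within
$C\epsilon$ of one of the zeros. Here and below the constants $C$ do not depend on
$\epsilon$ or on the number of turns.

This zero, together with the signs of $x_k$, $y_k$ and $x_{k+1}$, is the
{\it symbol} of the passage. There are at most $Q^\ell$ sequences of symbols for
$\ell$ turns, where $Q\ge1$ depends on $C_0$ but not on $\epsilon$. In case (b)
there are at most $2^N$ sequences. Indeed, each $h_s$ then has at most one zero,
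and the signs of $x_k$ determine those of $y_k$ and $x_{k+1}$.

\medskip\noindent
{\it Step 2: rates.} Suppose that $\det(z\sA-\sB)$ has no root on the circle
$|z|=\rho$. The Weierstrass form of a regular pencil \cite[chapter XII]{ga59} gives
a splitting $Y=(Y^-,Y^+)$ in which (\ref{pen}) reads
\begin{equation}\label{wei}
Y_k^-=JY_{k-1}^-+d_k^-,\qquad Y_{k-1}^+=HY_k^++d_k^+ .
\end{equation}
Here $d_k^\pm$ are linear in $d_k$, and $\|J\|<\rho$, $\|H\|<1/\rho$ in suitable
norms. The eigenvalues of $J$ are the roots inside the circle. Those of $H$ are the
reciprocals of the roots outside it, together with zero if $\sA$ is singular.
Moreover, $Y^+$ is a linear function of $\sB Y$, and hence of the last block of $Y$.

In case (a) choose $\nu>1$ larger than the absolute values of all roots, and then
$\rho>Q\nu$. The matrix $H$ is nilpotent and $d_k$ is bounded, so
$|Y_k|=O(\nu^k)$ everywhere in $Z$.

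In case (b) we have $\eta_{k+1}=M_k\eta_k+O(1)$, so the upper limit is at most $r$.
It remains to show, for each rational $\nu\in(1,r)$, that the points with
$|Y_k|=O(\nu^k)$ form a null set. Choose $\rho\in(\nu,r)$.

In both cases the component $Y^+$ is non-trivial, and it suffices to treat a part
$Z'$ of $Z$ on which $|Y_k|\le C_1\nu^k$. The number $\epsilon$ will be chosen
after $\rho$, independently of $C_1$.

\medskip\noindent
{\it Step 3: differences.} Consider two trajectories with the same symbol at the
$k$-th passage, and denote differences between them by $\Delta$. We claim that
\begin{equation}\label{lip}
|\Pi_k\Delta\omega_k|+|\Delta u_{k+1}|\le
C\epsilon\,\bigl(|\Delta\eta_k|+|\Delta\eta_{k+1}|+|\Delta u_k|\bigr).
\end{equation}
The left-hand side is at most $C\epsilon$, so we may assume that the bracket is
less than one. Regard ${\cal R}$ and $u_{k+1}$ as functions of
$(\eta_k,\eta_{k+1},u_k)$. Along the segment joining the two values of this triple,
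every monomial and $\|\exp(R_k\tau_k)\|$ change by a bounded factor. The derivative
of a monomial with respect to a logarithmic coordinate is a constant multiple of
that monomial. The derivatives of $\tilde u$ and $y$ are $O(\epsilon)$. Therefore
the derivatives of ${\cal R}$ and $u_{k+1}$ are $O(\epsilon)$ on the segment. Since
$h_s$ is bi-Lipschitz, (\ref{lip}) follows from (\ref{bal}).

\medskip\noindent
{\it Step 4: covering.} Take two points of $Z'$ with the same $u_1$ and the same
symbols during $\ell$ turns. Put $D=\max_{0\le k\le\ell}\rho^{-k}|\Delta Y_k|$. For
small $\epsilon$, induction in (\ref{lip}) shows that $|\Delta u|\le C\epsilon\rho^kD$
during the $k$-th turn, and hence $|\Delta d_k|\le C\epsilon\rho^kD$. Solving the
first equation (\ref{wei}) forwards and the second one backwards, we get
$$\rho^{-k}|\Delta Y_k^-|\le|\Delta Y_0^-|+C\epsilon D,\qquad
\rho^{-k}|\Delta Y_k^+|\le\rho^{-\ell}|\Delta Y_\ell^+|+C\epsilon D.$$
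For small $\epsilon$ this implies $D\le C|\Delta\eta_1|+CC_1(\nu/\rho)^\ell$, and so
$$|\Delta Y_0^+|\le C\epsilon|\Delta\eta_1|+CC_1(\nu/\rho)^\ell .$$
By step 2 there is a vector ${\bf e}\in\R^N$ with $(0,\ldots,0,{\bf e})^+\ne0$. If
$\Delta\eta_1$ is parallel to ${\bf e}$ and $\epsilon$ is small, the last
inequality gives $|\Delta\eta_1|\le CC_1(\nu/\rho)^\ell$.

Consequently, the intersection of $Z'$ with any line in the direction ${\bf e}$,
with $u_1$ fixed, is covered by intervals of length $O((\nu/\rho)^\ell)$. Their
number is at most $Q^\ell$ in case (a) and at most $2^N$ in case (b). Letting
$\ell\to\infty$, we see that the intersection is null. Fubini's theorem completes
the proof.
\qed

\section{Stability of simple cycles}

\subsection{Two lemmas}

\begin{lemma}\label{dom}
For a regular trajectory, let $S_i^j$ consist of the terms of least weight at the
point $(B_j\zeta_j,\zeta_{j+1})$. Then $\dim V(S^j)\le N$ for each $j$. If equality
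holds for all $j$, the trajectory obeys $S^1,\ldots,S^m$.
\end{lemma}

\proof
Fix $j$ and write $S=S^j$. The terms outside $S_i$ are negligible compared with
those in $S_i$, because the differences of the weights grow like $s_k$.

From any sequence of passages with $k\equiv j\pmod m$, extract a subsequence along
which the signs are constant and the ratio of each term to the largest term of its
equation converges. Let $S_i'\subset S_i$ consist of the terms with a non-zero
limit. Passing to the limit in equation (\ref{bal}) for $S'$, we obtain a zero of
$h_s$. The differential has rank $N$ there, so $\dim V(S')^\perp\ge N$. Since
$V(S)\subset V(S')$, we have $\dim V(S)\le N$.

In the case of equality $V(S)=V(S')$, so $\Pi_j\omega_k$ is bounded along the
subsequence. As the initial sequence was arbitrary, it is bounded along all the
passages with $k\equiv j\pmod m$.
\qed

\begin{lemma}\label{gen}
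The following holds for generic $b$. Let $S^1,\ldots,S^m$ be balances with
$\dim V(S^j)\le N$. Suppose that $\zeta_j$ and $B_j\zeta_j$ are positive,
$(B_j\zeta_j,\zeta_{j+1})\in V(S^j)$ and $\zeta_{m+1}=\lambda\zeta_1$. Then
$\dim V(S^j)=N$ for all $j$, the list is determinate, and $\lambda\ne1$. If the
balances are plain, then $\lambda$ is a simple eigenvalue of $M$ and no other
eigenvalue has the same absolute value.
\end{lemma}

\proof
There are finitely many lists, so fix one. Let $W$ be the set of all collections
of a number $\lambda>0$ and positive vectors $(\theta_j,\zeta_{j+1})\in V(S^j)$,
$1\le j\le m$, normalised by $\zeta_{m+1,1}=1$. If $W$ is not empty, it is an open
subset of an affine space of dimension $\sum_j\dim V(S^j)$. With
$\zeta_1=\zeta_{m+1}/\lambda$, the equations $\theta_j=B_j\zeta_j$ are equivalent to
$$b_{j,1}=\theta_{j,1}/\zeta_{j,1},\qquad
b_{j,l}=(\theta_{j,l}-\zeta_{j,l})/\zeta_{j,1}\quad(l\ge2).$$
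They define a rational map $W\to\R^{Nm}$. The solutions described in the lemma,
once normalised, form its fibre over $b$.

If $\dim W<Nm$, the image is null and we exclude it. Otherwise all the dimensions
equal $N$, and we exclude the critical values and the image of $\{\lambda=1\}$. The
fibres that remain are discrete.

A point of the fibre gives a solution $Y=(\zeta_2,\ldots,\zeta_{m+1})$ of
$(\lambda\sA-\sB)Y=0$. By discreteness this kernel is one-dimensional. If the
determinant vanished identically, the kernel of $z\sA-\sB$ would be a line
depending continuously on $z$ near $\lambda$. This would produce a curve in the
fibre. Hence the list is determinate.

For plain balances let $\Theta$ be the product of $\mu\mu'-\lambda^2$ over all
ordered pairs $(\mu,\mu')$ of roots of $\det(zI-M)/(z-\lambda)$, equal roots
included. It is a rational function on $W$, and it vanishes if a root has
$|\mu|=\lambda$. It suffices to show that $\Theta\not\equiv0$, since we can then
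exclude the image of its zero set.

Write $M_j=A_jB_j$, where the rows of $A_j$ are the chosen multi-indices, and set
all $b_{j,l}$ equal to $T$. As $T\to\infty$, the matrix $M_j/T$ tends to a matrix
whose first column is positive and whose other columns vanish. The same is true of
$M/T^m$. For large $T$, therefore, $M$ has a simple, strictly dominant, positive
eigenvalue with a positive eigenvector. This gives a point of $W$ at which
$\Theta\ne0$.

All the excluded sets are semialgebraic and null.
\qed

\subsection{Attracting rays}

\begin{theorem}\label{th1}
Let $X$ be a simple cycle satisfying (H1)--(H3).
\begin{itemize}
\item[(a)] If the transition map has an attracting ray of some period, then $X$ is
fragmentarily asymptotically stable. Every $\cB_\delta(X)$ contains a non-empty open
set, whose trajectories are regular if the period is one.
\item[(b)] For generic $b$, the regular trajectories fill a set of positive measure
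if and only if the transition map has an attracting ray of period one.
\end{itemize}
\end{theorem}

\proof
(a) Replacing $m$ by a multiple, we may assume that the period is one. Let $U$ be
the $M$-invariant complement of $\zeta_1$. Choose $\lambda'\in(1,\lambda)$ and a
norm on $U$ with $\|M|_U\|<\lambda'$. Consider the points of $H_1^{(in)}$ with $u$
near its value on $\kappa_0$ and
$$\eta=a\zeta_1+\tilde\eta,\qquad\tilde\eta\in U,\quad a>a_0,\quad
\|\tilde\eta\|<\epsilon a.$$
Take $\epsilon$ small and then $a_0$ large. Induction on $j$, using conditions (i)
and (ii) of definition \ref{ray}, shows the following. All components of $\eta_j$
and $B_j\eta_j$ exceed a fixed multiple of $a$. In each equation (\ref{glob}) the
chosen monomial exceeds the others by a factor exponentially large in $a$. Hence
the next section is reached, and $\eta_{j+1}=M_j\eta_j+O(1)$ uniformly.

After one turn we have $|a'-\lambda a|\le C$ and
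$\|\tilde\eta'\|\le\lambda'\|\tilde\eta\|+C$. For large $a_0$ the set is therefore
mapped into itself. Under iteration $a_k/\lambda^k$ tends to a positive limit and
$\tilde\eta_k=o(\lambda^k)$, so the limits in definition \ref{reg} exist with
$s_k=\lambda^k$.

Small $x$ and $y$ keep the trajectory close to $X$ between the sections. Near
$\xi_j$ each $z_l$ is monotone in time, while $(u,v,w)$ is close first to the
incoming and then to an outgoing connection. Along $\kappa_j$ the time of flight is
bounded. Thus for large $a_0$ our set lies in $\cB_\delta(X)$, and flowing it
forwards gives an open subset of $\R^n$.

\medskip
(b) Sufficiency follows from (a). Conversely, by lemmas \ref{dom} and \ref{gen},
every regular trajectory has $\lambda>1$ and obeys the list of its terms of least
weight, and this list is determinate. By lemma \ref{null}(a) the balances are plain
for almost every regular trajectory. This gives conditions (i) and (ii) of
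definition \ref{ray}.

Since $|\eta_{km+1}|^{1/k}\to\lambda$, lemma \ref{null}(b) shows that for almost
every such trajectory $\lambda$ is the spectral radius of $M$. The last assertion
of lemma \ref{gen} then gives condition (iii).
\qed

\section{Stability of split cycles}

\subsection{Reduced transition matrices}

In this section $X$ is split, and the isotypic components of $P_j^\perp$ are called
{\it blocks}. A monomial has the character of a block if and only if its degree is
odd in that block and even in every other one. Hence the monomials in (\ref{glob})
are just the coordinates $y_l$ of the block of $x_i'$. On each block
$x'=G(\tilde u,y)\,y$ for a smooth square matrix $G$. If the blocks are
one-dimensional, (H3) holds automatically.

\begin{lemma}\label{blocks}
(a) The coordinates $x_i,x_l$ on $H_j^{(in)}$ belong to the same block if and only
if the coordinates $y_i,y_l$ on $H_j^{(out)}$ do.

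(b) All minors of each matrix $G(0,0)$ are non-zero.
\end{lemma}

\proof
(a) The group generated by $\Sigma_{j-1}$ and $\Sigma_j$ fixes $L_j$ and acts on
$v,w,z_l$ by characters $\chi_v,\chi_w,\chi_l$. Within this group
$\Sigma_{j-1}=\ker\chi_v$ and $\Sigma_j=\ker\chi_w$. Put $\chi_1=\chi_v\chi_w$. Then,
for every $l$, the character of $x_l$ is the restriction of $\chi_l$ to
$\Sigma_{j-1}$, and that of $y_l$ is its restriction to $\Sigma_j$. So $x_i,x_l$
share a block when $\chi_i\chi_l\in\{1,\chi_v\}$, and $y_i,y_l$ share a block when
$\chi_i\chi_l\in\{1,\chi_w\}$.

If $\chi_i\chi_l=\chi_v$, then $\chi_1\chi_i\chi_l$ is trivial on $\Sigma_j$. Its
three factors are non-trivial there, hence pairwise different. This is impossible
for a split cycle. The case $\chi_i\chi_l=\chi_w$ is excluded in the same way, using
$\Sigma_{j-1}$.

(b) The entries are non-zero by (H3). Suppose there is a singular square submatrix,
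and take one of least size, with rows $I$ and columns $I'$. Its cofactors are
non-zero, so it has a null vector without zero entries. Take $S_i=\{y_l:l\in I'\}$
for $i\in I$, and let each other $S_i$ consist of $x_i'$ and one $y_l$. This balance
violates (H3).
\qed

Thus the number $K$ of blocks is the same for all $j$, and a block can be followed
along the cycle. We number the blocks on $H_j^{(in)}$ so that the first contains
$w$. Let $\hat t_{j,a}$ be the largest transverse eigenvalue in block $a$, with
$\hat t_{j,1}=-\infty$ if the first block contains only $w$. Put
\begin{equation}\label{bhat}
\hat b_{j,1}=\min\Bigl({c_j\over e_j},\,1-{\hat t_{j,1}\over e_j}\Bigr),\qquad
\hat b_{j,a}=-{\hat t_{j,a}\over e_j}\quad(2\le a\le K).
\end{equation}
Let $\hat B_j$ be the $K\times K$ matrix of the form (\ref{loc}) with these entries.
Let $\hat A_j$ be the permutation matrix that converts the numbering of the blocks
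on $H_j^{(in)}$ into that on $H_{j+1}^{(in)}$. The {\it reduced transition matrices}
are
$$\hat M_j=\hat A_j\hat B_j,\qquad\hat M=\hat M_m\ldots\hat M_1 .$$

By (\ref{loc}), the local map adds $\beta_l\,e_j\tau$ to the $l$-th logarithmic
coordinate, where the {\it rate} $\beta_l$ equals $b_{j,1}-1$ for the expanding
coordinate and $b_{j,l}$ for the others. The rates are distinct, because the
eigenvalues are distinct and $t_{j,l}\ne e_j-c_j$ by (H2).

The {\it principal balance} is the plain balance that pairs each $x_i'$ with the
coordinate of least rate in its block. Its matrix $M_j$ maps $\R^N$ into the space
of vectors that are constant on blocks, and on such vectors it acts as $\hat M_j$.
Hence $M$ and $\hat M$ have the same non-zero eigenvalues, with multiplicities.

\subsection{Two lemmas}

\begin{lemma}\label{princ}
Almost every attracted trajectory obeys the principal balances.
\end{lemma}

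\proof
Take any attracted trajectory and follow one block, of dimension $d$. In this proof
$x_k$ and $y_k$ denote the parts belonging to the block, and at each equilibrium the
coordinates are ordered by increasing rate.

By lemma \ref{blocks}(b), any $d$ of the $2d$ linear forms $y_l$, $(G(0,0)y)_i$ are
independent. Hence there is $\delta>0$ such that, for all large $k$, at least $d+1$
of the numbers $y_{k,l}$, $x_{k+1,i}$ have absolute value at least $\delta|y_k|$. We
call these numbers large. None of the $2d$ numbers exceeds $C|y_k|$ in absolute
value.

Let $p_k$ be the least index of a large coordinate of $x_k$. For $l>p_k$,
$${|y_{k,l}|\over|y_{k,p_k}|}={|x_{k,l}|\over|x_{k,p_k}|}\,
{\rm e}^{-(\beta_l-\beta_{p_k})e_k\tau_k}\to0 .$$
So at most $p_k$ coordinates of $y_k$ are large, and at most $d-p_{k+1}+1$
coordinates of $x_{k+1}$ are large. It follows that $p_{k+1}\le p_k$.

Eventually $p_k$ equals a constant $p$, and then both bounds are attained. The
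numbers $y_{k,1},\ldots,y_{k,p}$ and $x_{k+1,p},\ldots,x_{k+1,d}$ are all comparable,
and $y_{k,l}$ is negligible for $l>p$. For $i<p$,
$${|x_{k,i}|\over|x_{k,p}|}={|y_{k,i}|\over|y_{k,p}|}\,
{\rm e}^{-(\beta_p-\beta_i)e_k\tau_k}\to0 .$$
Thus on this block the trajectory obeys the balance
$$S_i=\{y_1,\ldots,y_p\}\quad(i<p),\qquad S_i=\{x_i',y_1,\ldots,y_p\}\quad(i\ge p).$$
The corresponding space is given by the $d$ equations
\begin{equation}\label{vp}
\theta_1=\ldots=\theta_p=\eta_p'=\ldots=\eta_d' .
\end{equation}
Doing this for every block, we obtain one of finitely many lists of balances with
$\dim V(S^j)=N$. Their period is a multiple of $m$, after which each block returns
to its place. The balances are principal if $p=1$ for all blocks, and they are not
plain otherwise. By lemma \ref{null}(a) it remains to check that the list is
determinate.

If it is not, the matrix $z\sA-\sB$ has a polynomial null vector. Its coefficients
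give a non-zero, finitely supported sequence $\eta_k$, $k\in\Z$, satisfying
(\ref{vp}) at every step. Take the first non-zero $\eta_k$, and let $\eta_{k,w}$ be
its expanding component. In each block, (\ref{vp}) at the preceding step gives
$\eta_{k,l}=0$ for $l\ge p$. At the present step it gives
$\eta_{k,l}=(\beta_p-\beta_l)\eta_{k,w}$ for $l<p$. Hence $\eta_{k,w}\ne0$.

In its own block, therefore, $w$ precedes the $p$-th coordinate, and
$\beta_p-\beta_w=1$. If $t$ is the transverse eigenvalue of the $p$-th coordinate,
this equality means $t=-c_k$. That contradicts the distinctness of the eigenvalues.
\qed

Following \cite{op12}, we call a block {\it significant} if the permutations
$\hat A_j$ bring it to the first position at some step. The equations
$\hat\zeta_{j+1}=\hat M_j\hat\zeta_j$ for the significant components form a closed
system of the same form.

\begin{lemma}\label{nonzero}
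Let $b$ be generic. Suppose that $\hat\zeta_{j+1}=\hat M_j\hat\zeta_j$ and
$\hat\zeta_{m+1}=\lambda\hat\zeta_1$ with $\lambda>0$, and that
$\hat\zeta_{j,1}\ne0$ for some $j$. Then $\lambda\ne1$ and no component of any
$\hat\zeta_j$ vanishes. The same holds for the system of significant components.
\end{lemma}

\proof
Fix the set $I$ of those $j\in\{1,\ldots,m\}$ for which $\hat\zeta_{j,1}\ne0$. For
$j\notin I$ the vector $\hat\zeta_{j+1}$ is a permutation of $\hat\zeta_j$. So the
solution is determined by $\lambda$ and by the $K|I|$ components of the vectors
$\hat\zeta_{j+1}$, $j\in I$. Every other component equals one of these, possibly
divided by $\lambda$.

The $K|I|$ numbers $\hat b_{j,a}$, $j\in I$, are rational functions of these data,
and they do not change when the solution is rescaled. If $\lambda=1$ or a component
vanishes, they depend on fewer than $K|I|$ parameters, and so lie in a semialgebraic
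null set. By (\ref{bhat}), each $\hat b_{j,a}$ is, up to an added constant, one of
the $b_{j,l}$ belonging to its block. Hence $b$ is not generic. The same count
applies to the significant components.
\qed

\subsection{The criterion}

\begin{theorem}\label{th2}
Let $X$ be a split cycle satisfying (H1)--(H3), let $b$ be generic, and let $r$ be
the spectral radius of $\hat M$. The cycle is fragmentarily asymptotically stable if
and only if
\begin{itemize}
\item[(i)] $r>1$ and $r$ is an eigenvalue of $\hat M$;
\item[(ii)] there is an associated eigenvector $\hat\zeta_1$ such that all the
vectors $\hat\zeta_j=\hat M_{j-1}\ldots\hat M_1\hat\zeta_1$, $1\le j\le m$, are
positive.
\end{itemize}
If these conditions hold, almost every trajectory in $\cB(X)$ is regular and has
$\tau_{k+m}/\tau_k\to r$. If they fail, the whole basin $\cB(X)$ is null.
\end{theorem}

\proof
Assume (i) and (ii), and extend $\hat\zeta_j$ to a vector $\zeta_j\in\R^N$ that is
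constant on blocks. In each block the least component of $B_j\zeta_j$ is the one of
least rate. It is unique, and it equals a component of $\hat\zeta_{j+1}$, so it is
positive. By lemma \ref{gen} the eigenvalue $r$ of $M$ is simple and strictly
dominant. We thus have an attracting ray, and theorem \ref{th1}(a) applies.

Conversely, suppose that $\cB(X)$ has positive measure. By lemma \ref{princ} we
need only consider trajectories obeying the principal balances. For these, $\eta_k$
is constant on blocks up to $O(1)$. Choosing one coordinate in each block, we obtain
positive vectors $\hat\eta_k\in\R^K$ whose components tend to infinity and which
satisfy $\hat\eta_{k+1}=\hat M_k\hat\eta_k+O(1)$. The power series
$\varphi_j(s)=\sum_{k\ge0}\hat\eta_{km+j}s^k$ satisfy
\begin{equation}\label{ser}
\varphi_{j+1}=\hat M_j\varphi_j+\varepsilon_j,\qquad
s\,\varphi_{m+1}=\varphi_1-\hat\eta_1,
\end{equation}
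where the series $\varepsilon_j(s)$ have bounded coefficients.

Suppose first that $r\le1$. Then the series converge for $|s|<1$. Restrict
(\ref{ser}) to the significant components. As $s\uparrow1$ we have
$(1-s)|\varphi_1(s)|\to\infty$, while $(1-s)\varepsilon_j(s)$ is bounded. Dividing
by $|\varphi_1(s)|$ and passing to a limit along a subsequence, we obtain a non-zero
solution of the significant system with $\lambda=1$. If all its first components
vanished, the remaining ones would merely be permuted. Each of them reaches the
first position, so the solution would be zero. Hence some first component is
non-zero, which contradicts lemma \ref{nonzero}.

So $r>1$. By lemma \ref{null}(b), for almost every trajectory the radius of
convergence of $\varphi_1$ is $1/r$. We now argue as in Pringsheim's theorem. By
(\ref{ser}), $\varphi_1$ is meromorphic in the unit disc, so it has a pole on the
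circle $|s|=1/r$. Its coefficients are positive, and therefore
$|\varphi_1(s)|\to\infty$ as $s\uparrow1/r$.

Dividing (\ref{ser}) by $|\varphi_1(s)|$ and passing to a limit, we obtain a
non-zero solution with non-negative components and $\lambda=r$. Some first component
is non-zero, since otherwise $|\hat\zeta_{m+1}|=|\hat\zeta_1|$. By lemma
\ref{nonzero} the solution is positive. This proves (i) and (ii).

Finally, $r$ is then simple and strictly dominant. Hence
$\eta_{km+1}=a\,r^k\zeta_1+O(\nu^k)$ for some $\nu<r$, with $a$ depending on the
trajectory. Lemma \ref{null}(b) gives $a\ne0$ almost everywhere, and positivity
gives $a>0$. Such a trajectory is regular, with $\lambda=r$.
\qed

For $K=N$ the matrices $\hat M_j$ are those of \cite{op12}, and we recover the
criterion of that paper for split cycles of type Z. For $K=1$ the theorem requires
that all the numbers $\min(c_j/e_j,\,1-\hat t_{j,1}/e_j)$ be positive and that their
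product exceed one. This product is familiar from the theory of type A cycles
\cite{km95a,pa11}.

\section{Homoclinic cycles}\label{homo}

Both examples start from the system
\begin{equation}\label{cub}
\dot q_i=q_i\Bigl(1-|{\bf q}|^2+\sum_{s=1}^{n_0-1}\mu_sq_{i-s}^2\Bigr),\qquad
i\in\Z/n_0\Z,
\end{equation}
with $\mu_1=e\in(0,1)$ and $\mu_{n_0-1}=-c<0$. At the unit vector $\xi_j$ of the
$j$-th axis, the eigenvalue in the direction $q_{j+s}$ is $\mu_s$ and the radial one
is $-2$. In the plane $(q_j,q_{j+1})$ non-zero trajectories are bounded and stay away
from the origin, and $\ln|q_{j+1}/q_j|$ grows at the rate $eq_j^2+cq_{j+1}^2$. Hence
$\xi_j$ is connected to $\xi_{j+1}$. We choose eigenvalues satisfying (H2) and then
achieve (H3) by lemma \ref{sard}.

\subsection{A split cycle with two large blocks}

Let $n_0=4$, and let $\Z_2^4$ act on $\R^4\times\R^d\times\R^d$ as follows. It
reverses the $q_i$ independently, and it acts on the two additional factors by the
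characters of $q_1q_3$ and $q_2q_4$. Adjoin the cyclic shift of the $q_i$, combined
with the exchange of the two factors. Complete (\ref{cub}) by equivariant equations
that are linear and diagonal in the new variables, with coefficients linear in the
$q_i^2$.

The resulting homoclinic cycle has two blocks of dimension $d+1$, so it is split.
For $d\ge1$ it is of neither type A$'$ nor type Z. The blocks are exchanged at each
step, and
$$\hat M=\left(\begin{array}{cc}\hat b_2&1\\ \hat b_1&0\end{array}\right).$$
An eigenvector for the eigenvalue $\lambda$ is $(\lambda,\hat b_1)$. The conditions
of theorem \ref{th2} therefore become $\hat b_1>0$, $\hat b_2>0$ and
$\hat b_1+\hat b_2>1$. Generically, the cycle is fragmentarily asymptotically stable
exactly when
$$\hat t_1<e,\qquad\hat t_2<0,\qquad\min(c,\,e-\hat t_1)-\hat t_2>e .$$

\subsection{A type Z cycle that is not split}

Let $n_0=5$, and let $\Gamma$ be generated by the cyclic shift and the reversals of
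an even number of coordinates. This is one of the groups listed in \cite{op13}. The
subgroup $\Sigma_1\cong\Z_2^2$ acts on $q_3,q_4,q_5$ by its three non-trivial
characters, so the cycle is of type Z. It is not split, because the product of these
characters is trivial. The sum of $P_1$ and two of the components is not a
fixed-point subspace, so the conclusion of \cite[lemma 1]{op12} fails here.

Near $\xi_1$ we have $x=(q_2,q_3,q_4)$ and $y=(q_5,q_3,q_4)$, while
$x'=(q_3,q_4,q_5)$. With $\theta=B\eta$, the transition map is
$$F(\eta)=\bigl(\min(\theta_2,\,\theta_1+\theta_3),\ \min(\theta_3,\,\theta_1+\theta_2),\
\min(\theta_1,\,\theta_2+\theta_3)\bigr).$$

\begin{theorem}\label{th3}
Suppose that this cycle satisfies (H2) and (H3), and that $(b_1,b_2,b_3)$ is
sufficiently close to $(45/8,\,-3/2,\,1/4)$. Then
\begin{itemize}
\item[(a)] the cycle is fragmentarily asymptotically stable;
\item[(b)] its transition matrix in the sense of \cite{op12} has no real eigenvalue
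$\lambda>1$ of maximal absolute value, so the criterion of \cite{op12} predicts
complete instability;
\item[(c)] the map $F$ has no attracting ray of period one.
\end{itemize}
\end{theorem}

\proof
(a) Take $b=(45/8,-3/2,1/4)$. Then
$$(1,3,4)\stackrel{B}{\mapsto}\Bigl({45\over8},{3\over2},{17\over4}\Bigr)\mapsto
\Bigl({3\over2},{17\over4},{45\over8}\Bigr)\stackrel{B}{\mapsto}
\Bigl({135\over16},2,6\Bigr)\mapsto(2,6,8),$$
where the unlabelled arrows take the minima. All of them are strict, and only the
last one is attained at a sum.

Near $(1,3,4)$ the map $F^2$ is linear, with image in the plane
$\eta_3=\eta_1+\eta_2$. In the coordinates $(\eta_1,\eta_2)$ on this plane its matrix
is
$$\left(\begin{array}{cc}7/2&-1/2\\21/4&1/4\end{array}\right).$$
The eigenvalues of $F^2$ are thus $2$, $7/4$ and $0$, and we have an attracting ray
of period two. It persists under small changes of $b$, and theorem \ref{th1}(a)
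applies.

(b) The matrix in question is $\eta\mapsto(\theta_2,\theta_3,\theta_1)$. Its
determinant is $b_1$, and its characteristic equation is
$\lambda^3=b_2\lambda^2+b_3\lambda+b_1$. A positive root of maximal absolute value
has $\lambda^3\ge b_1$, that is, $b_2\lambda+b_3\ge0$. This fails for $\lambda>1$.

(c) For positive $\theta$, at most one of the three minima is attained at a sum. If
none is, use (b). If the first one is, then $\zeta_2<\zeta_1$, and
$\theta_2=\zeta_2+b_2\zeta_1$ is negative. If the second or the third one is, the
matrix of $F$ is singular and has trace $1+b_2<0$. Besides $\lambda$ and $0$, it then
has the eigenvalue $1+b_2-\lambda$, whose absolute value exceeds $\lambda$.
\qed

The unperturbed system (\ref{cub}) commutes with all coordinate reflections. With
respect to this larger group the cycle is split, and for generic $b$ near the chosen
point it is completely unstable by theorem \ref{th2}. An arbitrarily small
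perturbation that breaks the reflections, but keeps $\Gamma$ and all the eigenvalues,
makes it fragmentarily asymptotically stable. The trajectories found in (a) are not
regular: at the chosen point the ratios $\tau_{k+1}/\tau_k$ tend alternately to $3/2$
and $4/3$.

\section{Conclusion}

We have associated a piecewise linear transition map with every simple cycle that
has real transverse eigenvalues. An attracting ray of this map, of any period,
implies fragmentary asymptotic stability. Generically, a ray of period one is also
necessary for self-similar attraction of a set of positive measure.

For split cycles almost all attraction is self-similar. Generically such a cycle is
either fragmentarily asymptotically stable or has a null basin. The alternative is
decided by matrices that involve the expanding and contracting eigenvalues and the
largest transverse eigenvalue of each isotypic component. The example in $\R^5$
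shows that the transition matrix criterion depends on the independence of the
characters, and that one-dimensional components are not enough.

Three questions remain open. First, we have not characterised fragmentary asymptotic
stability of cycles that are not split. This would require control of trajectories
whose dominant balances change from turn to turn. Second, complex transverse
eigenvalues can cause recurrent near-cancellations that lemma \ref{null} does not
cover. Third, we have not studied the bifurcations that occur when an attracting ray
meets a boundary between two linear pieces of the transition map.

\end{document}
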